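\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\para}[1]{\par\medskip\noindent\refstepcounter{equation}(\theequation)\ \textit{#1}\ }
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\fA}{\mathfrak{A}}
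\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathscr{H}\!om}
\newcommand{\tW}{\widetilde{W}}

\title{\textbf{The Thom isomorphism for matrix factorisations:\\ a criterion, and its range in odd characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
\noindent
Let $W$ be a function on a smooth variety $X$, with Morse-Bott critical locus $Y$. Kapustin, Rozansky and
Saulina conjectured that its matrix factorisations reduce to twisted $2$-periodic complexes on $Y$.
Teleman proved this over $\bC$ when the first neighbourhood of $Y$ splits. We replace splitting by a
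necessary and sufficient condition. In characteristic zero and for projective $Y$, the two categories are
equivalent, even abstractly, precisely when the obstruction to a derived Euler field vanishes. The
criterion extends from Morse-Bott functions to all semi-quasi-homogeneous transverse singularities, and
it comes with an explicit kernel for the equivalence. In characteristic $p>2$, we show that splitting
suffices if $\operatorname{codim}Y<p$ or $\dim Y<2p-2$, and we give counterexamples in every other
dimension and codimension.
\end{abstract}

\section{Statements}

Let $X$ be a smooth quasi-projective variety over an algebraically closed field $k$ of characteristic
other than $2$. Let $W$ be a regular function whose critical set is a smooth, connected subvariety
$Y\subset W^{-1}(0)$, of dimension $n$ and codimension $r>0$, with ideal $I$. We write $\MF(X;W)$ for the
idempotent completion of the differential $\bZ/2$-graded category of matrix factorisations, and
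\emph{equivalence} means Morita equivalence of such categories over $k$. Shrinking $X$ around $Y$ does
not change $\MF(X;W)$, which is the category of sections of a sheaf of categories on $Y$.

\para{The Morse-Bott problem.}
Suppose that the Hessian $q$ of $W$ is non-degenerate on the normal bundle $N$ of $Y$. The
Atiyah-Bott-Shapiro class identifies $\MF(N;q)$ with the category $\mathrm{DS}Coh^\tau(Y)$ of
$2$-periodic complexes on $Y$, twisted by the Clifford algebra of $q$ (see \cite{beh} and \cite[\S2]{t}).
The conjecture of Kapustin, Rozansky and Saulina \cite{krs} can thus be written
\begin{equation}\label{conj}
\MF(X;W)\simeq\MF(N;q).
\end{equation}
Pomerleano and Preygel saw that it fails for a general one-parameter deformation of a $K3$ surface, as
reported in \cite{t}. Working over $\bC$, Teleman \cite{t} proved \eqref{conj} when the first
neighbourhood of $Y$ is \emph{split}, meaning that $T_X|_Y\to N$ has a section. In general, he described
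$\MF(X;W)$ as the deformation of $\mathrm{DS}Coh^\tau(Y)$ by a Maurer-Cartan element $\Phi_c$.

This does not yet decide when \eqref{conj} holds. Splitting is not necessary, and a non-trivial
deformation of a category might still be equivalent to the original. Moreover, the proof relies on
Kontsevich formality, so it supplies no kernel and does not apply in positive characteristic. We take up
these points, in characteristic zero for a larger class of functions.

\para{Leading forms.}\label{leading}
A \emph{weighting} along $Y$ (cf.\ \cite{lm}) is a chain of ideals
$\cO_X=I_0\supset I_1\supset\cdots$ with the following local form: $I$ has generators $t_1,\dots,t_r$, with
positive integer weights $w_i$, and $I_a$ is generated by the monomials of weight at least $a$. Set
$N:=\operatorname{Spec}\bigoplus I_a/I_{a+1}$, a bundle of affine spaces over $Y$. Let $W\in I_m$, with
leading form $W_0\in I_m/I_{m+1}$, a function on $N$. We call $W$ \emph{semi-quasi-homogeneous along $Y$}
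if $W_0$ has an isolated critical point at the origin of every fibre. This forces $w_i<m$. Morse-Bott
functions are the case $I_a=I^a$, $m=2$, $W_0=q$.

\para{The Euler obstruction.}\label{obstr}
Assume that $k$ has characteristic zero. Let $\cK$ be the complex of polyvector fields on the formal
neighbourhood of $Y$ in $X$. We place $\Lambda^jT_X$ in degree $-j$, and the differential $\iota_W$ is
contraction with $dW$. Define a multiplicative filtration $F^\bullet\cK$: a function lies in $F^a$ if it
lies in $I_a$, and a vector field does if it maps each $I_b$ into $I_{b+a-m}$. In local coordinates
$(y,t)$, the elements $t_i$, $\partial/\partial t_i$ and $\partial/\partial y_j$ have filtrations $w_i$,
$m-w_i$ and $m$. The associated graded complex is $(\Lambda^\bullet T_N,\iota_{W_0})$.

Let $e\in\gr^m\cK$ be the Euler field of $N$, scaled to act by $2a/m$ in weight $a$, so that
$e(W_0)=2W_0$. Lift it to a \v{C}ech $0$-cochain $\tilde e$ of vector fields in $F^m\cK$, and set
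\[
\vep(W):=\big[\,2W-(d+\iota_W)\tilde e\,\big]\in\bH^0\big(Y;F^{m+1}\cK\big),
\]
with $d$ the \v{C}ech differential. This class does not depend on the lift.

\begin{maintheorem}\label{crit}
Let $W$ be semi-quasi-homogeneous along $Y$, in characteristic zero. Consider the conditions:
\begin{enumerate}
\item[(a)] $\vep(W)=0$;
\item[(b)] $\MF(X;W)\simeq\MF(N;W_0)$ as sheaves of categories on $Y$;
\item[(c)] $\MF(X;W)\simeq\MF(N;W_0)$ as abstract categories.
\end{enumerate}
Always, \textup{(a)}$\,\Rightarrow\,$\textup{(b)}$\,\Rightarrow\,$\textup{(c)}. If $Y$ is projective, the
three conditions are equivalent. If $W$ is Morse-Bott, \textup{(a)} and \textup{(b)} are equivalent for
every $Y$.
\end{maintheorem}
\noindent
We will prove (a)$\,\Rightarrow\,$(b) by writing down the kernel (Theorem~\ref{explicit}). Teleman's
splitting theorem is the Morse-Bott case of the next statement, where $\ell=1$.

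\begin{corollary}\label{det}
In the setting of Theorem~\ref{crit}, let $\ell=\max\{m-1,\ \sum_i(m-2w_i)\}$. Suppose that there is a
filtered isomorphism $\cO_X/I_{\ell+1}\cong\cO_N/I_{\ell+1}$ which induces the identity on associated
graded algebras and takes $W$ to $W_0$. Then $\MF(X;W)\simeq\MF(N;W_0)$.
\end{corollary}

\para{Odd characteristic.}
One might expect the splitting theorem to survive whenever $2$ is invertible, as the Morse lemma and
Kn\"orrer periodicity both do. It survives in exactly the following range.

\begin{maintheorem}\label{charp}
Let $k$ have characteristic $p>2$, and fix $n\ge0$ and $r\ge1$.
\begin{enumerate}
\item[(i)] If $r<p$ or $n<2p-2$, then \eqref{conj} holds, as an equivalence of sheaves of categories, for
every Morse-Bott function whose critical locus has dimension $n$, codimension $r$ and split first
neighbourhood.
\item[(ii)] If $r\ge p$ and $n\ge2p-2$, there is such a function for which \eqref{conj} fails, even
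abstractly. One can take $Y$ projective and $X$ open in a vector bundle with zero-section $Y$.
\end{enumerate}
\end{maintheorem}
\noindent
The function in (ii) is $\frac12\sum_{i=1}^rt_i^2+t_1t_2\cdots t_p$, on a bundle whose first $p$
coordinates are permuted by the monodromy of a $\bZ/p$-cover of $Y$.

\begin{remark}[Comparison with $\Phi_c$]\label{compare}
Let $k=\bC$, with $Y$ projective and $W$ Morse-Bott. Teleman encodes $(X,W)$ in a Maurer-Cartan element
$\Phi=q+\sum_{a\ge3}\Phi_a$ of Dolbeault polyvector fields on $N$, decomposed here by the grading that
underlies $F$. He obtains $\Phi_c$ by applying an $L_\infty$ map $\chi$. Put
$\Phi(z)=q+\sum z^{a-2}\Phi_a$. With $e$ as its own lift, $\vep(W)$ is the class of $-\Phi'(1)$. A
primitive $\sum_{a\ge3}y_a$ of $\Phi'(1)$ rescales to the primitive $\sum z^{a-3}y_a$ of $\Phi'(z)$, regular
at $z=0$. It makes $\Phi$ gauge equivalent to $q$, and so $\Phi_c$ to $0$. Together with
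\cite[Theorem~2]{t}, this shows that (a)--(c) are also equivalent to the gauge triviality of $\Phi_c$.

Applying $d\chi$ to $-\Phi'(1)$ also gives the leading term of $\vep(W)$ in $H^2(Y;\Lambda^2T_Y)$. It is the
square $\varphi_1^2$, formed using $q$, of the extension class $\varphi_1\in H^1(Y;N^\vee\otimes T_Y)$. Our
proofs do not use this remark.
\end{remark}

\begin{example}
The image $2[W]$ of $\vep(W)$ in $\bH^0(\cK)$ is a strictly weaker invariant. Let $S\to\bA^1$ be the
$\bC^\times$-equivariant deformation of the Hirzebruch surface $\mathbb F_2$ to
$\mathbb P^1\times\mathbb P^1$, and take $X=S\times_{\bA^1}S$ and $W=t^2/2$. The $\bC^\times$-action shows
that $[W]=0$. But $\varphi_1^2$ is twice the external square of the Kodaira-Spencer class, which is not
zero. So \eqref{conj} fails.
\end{example}

\para{Sources and limits.}
When $Y$ is a point, $\vep(W)=0$ is K.~Saito's condition for quasi-homogeneity \cite{saito}. In general,
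$\vep(W)$ is an analogue of Kaledin's obstruction to formality \cite{kal,lunts}. The role of $[W]$ as the
derivative of $\MF$ along the periodicity parameter is familiar from non-commutative Hodge theory
\cite{shk}. Our kernels are twisting cochains in the manner of Toledo and Tong \cite{tt}, and the
exponential of the Atiyah class used in \S\ref{euler} is known from Chern character formulae \cite{platt}.
The Appendix borrows Fedosov's recursion \cite{fed} and Kapranov's bundle of exponential maps \cite{kap}.
The counterexample lives on a Godeaux-Serre variety \cite{serre}, and is in the spirit of the failure of
the Hochschild-Kostant-Rosenberg theorem in \cite{abm}. A different local-to-global problem for $\MF$,
gluing up to isotopy on shifted symplectic stacks, is treated in \cite{hhr}.

We do not treat characteristic $2$, or the non-split case in characteristic $p$. We also do not know
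whether (c) implies (a) when $Y$ is not projective.

\section{Refreshers}
This section fixes notation and records the standard results that we use. On a product, a prime marks
functions pulled back from the first factor. All brackets and tensor products follow the sign rule.

\para{Factorisations.}\label{facts}
Of the following facts, only (d) needs characteristic zero.
\begin{enumerate}
\item[(a)] The category $\MF(X;W)$ is generated by factorisations by vector bundles, with the \v{C}ech
complexes of $\sHom$ as morphisms. Up to summands, its homotopy category is that of coherent
factorisations modulo totalisations of short exact sequences, and also the singularity category of
$W^{-1}(0)$ \cite{or2,ep,lp}. It satisfies Zariski descent \cite{p,brtv}.
\item[(b)] Coherent sheaves on $Y$ split-generate $\MF(X;W)$ \cite[Proposition~2.7]{or3}. Hence, for affine
$X$, we may replace $\cO(X)$ by its completion along $Y$ and use finite projective modules. Indeed,
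completion is fully faithful, since the Jacobian ideal kills the cohomology of morphism complexes, and
$\cO_Y$ split-generates both sides.
\item[(c)] The Hochschild cohomology $HH^*(\MF(X;W))$ is the endomorphism algebra of $\cO_\Delta$ in
$\MF(X\times X;W-W')$, with functions acting by multiplication \cite{lp,p}. This holds in any
characteristic, because external products split-generate by (b), and $\cO_\Delta$ represents the diagonal
bimodule.
\item[(d)] In characteristic zero, $HH^*(\MF(X;W))\cong\bH^*(X;\Lambda^\bullet T_X,\iota_W)$ as
$\bZ/2$-graded $\cO(X)$-modules, compatibly with restriction to open sets \cite{lp,p}.
\item[(e)] Let $(N,q)$ be a non-degenerate quadratic bundle over $Y$, and let $K$ be the Koszul
factorisation of $q-q'$ which resolves the diagonal of $N\times_YN$. Pushing $\sHom(K,-)$ down to $Y$
embeds $\MF(N\times_YN;q-q')$ fully faithfully in the derived category of $2$-periodic complexes on $Y$.
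This is Kn\"orrer periodicity \cite{kn,or1}; see \cite[\S2]{t}. It sends $\cO_\Delta$ to
$(S^\bullet N^\vee\otimes\Lambda^\bullet N,\iota_q)$.
\end{enumerate}

\begin{proposition}\label{invariant}
The vanishing of the class $[W]\in HH^{ev}(\MF(X;W))$ is invariant under equivalence. For a non-degenerate
quadratic bundle, $[q]=0$.
\end{proposition}

\begin{proof}
The differential of a differential $\bZ/2$-graded category $\cC$, viewed as a Hochschild cochain with one
input, is an even cocycle. Call its class $\mu(\cC)$. A dg functor $\cC\to\cD$ gives $\mu(\cC)$ and
$\mu(\cD)$ the same image in $HH^*(\cC,\cD)$, so $\mu$ is Morita invariant.

In the model \ref{facts}(a), the differential is $d+[\delta,-]$, where $\delta_P$ is the structure map of
the factorisation $P$. The \v{C}ech differential $d$ is, up to sign, the coboundary of the derivation
which counts \v{C}ech degree. The coboundary of the cochain $P\mapsto\delta_P$ has two components,
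$\pm[\delta,-]$ and $\pm[\delta_P,\delta_P]=\pm2W$. Thus $\mu=\pm2[W]$.

Finally, $2q$ is the $\iota_q$-coboundary of the Euler field, so $q$ acts by zero on $\cO_\Delta$ over
$N\times_YN$, by \ref{facts}(e). Push forward to $N\times N$ and use \ref{facts}(c).
\end{proof}

\para{Cochains.}\label{cochains}
After shrinking, cover $X$ by $n+1$ affine open sets $X_\alpha$. Put $U_\alpha=X_\alpha\cap Y$, and write
$U_\sigma$ for the intersection indexed by a set $\sigma$. We use two models $(C^\bullet(\cF),d)$ for the
cohomology of a sheaf $\cF$.
\begin{itemize}
\item The ordered \v{C}ech complex $\check C(\cF)$, with the cup product.
\item In characteristic zero, the Thom-Sullivan complex $\Omega(\cF)$. Its elements are families,
compatible with faces, of polynomial forms on the simplices $\Delta^\sigma$ with coefficients in
$\cF(U_\sigma)$. It is graded commutative when $\cF$ is, and integration is a quasi-isomorphism to
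$\check C(\cF)$ \cite{na}.
\end{itemize}
In both models, $C^j$ is exact on coherent sheaves and vanishes for $j>n$. We extend it to adically
complete sheaves by inverse limits. A cochain $c$ has a value $c_\alpha\in\cF(U_\alpha)$ at each vertex.

If $U\subset U_\alpha$, the nerve of the induced cover of $U$ is a cone with apex $\alpha$. This gives the
usual cone homotopy $h$, which is linear over the functions on $U$ and lowers cochain degree by one. It
satisfies $[d,h]=1$ on the cochains over $U$ which vanish at $\alpha$.

\para{Successive approximation.}\label{approx}
Let $\fA$ be a differential super-algebra, complete for a multiplicative filtration with a discrete set of
levels, and suppose that $d$ raises the level by at least $1$. Given a closed, even, central element $\tW$,
set
\[
\Theta(\delta):=d\delta+\delta^2-\tW\qquad\text{for odd }\delta\in\fA.
\]
The Bianchi identity reads $d\Theta+[\delta,\Theta]=0$. Suppose that $\delta$ has leading term $\delta_1$ at
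level $1$, and that $\Theta(\delta)$ has leading term $\Theta_c$ at level $c>2$. Then $\Theta_c$ is a
cocycle for $d+[\delta_1,-]$ in $\gr\fA$. If it is the coboundary of $y$, subtracting a lift of $y$ from
$\delta$ raises $c$. If this can always be done, the process converges to a solution of $\Theta=0$.

\section{Thom cochains}\label{thom}
Here $W$ is as in \S\ref{leading}, and is Morse-Bott if the characteristic is positive. Either model of
cochains may be used.

\para{The algebra of kernels.}
Let $Z$ be the completion of $N\times X$ along the diagonal copy of $Y$, with ideal $\fm$, and let
$M=\fm/\fm^2$. The projections $Z\to N\to Y$ make $\cO_Z$ an $\cO_Y$-algebra. Let $V=T_N|_Y$, and put
\[
\Sigma=\Lambda^\bullet V^\vee,\qquad \cB=\cO_Z\otimes_{\cO_Y}\End\Sigma,\qquad \fA=C(\cB),\qquad \tW=W-W_0'.
\]
Ideals of $\cO_X$ act through the second factor. We write $\cB_N$, $\fA_N$ for the case $(X,W)=(N,W_0)$.
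There are two complete filtrations on $\fA$.
\begin{itemize}
\item The \emph{order} is the $\fm$-adic order plus the cochain degree. The associated graded algebra is
$C(\cE)$, where $\cE=S^\bullet M\otimes\End\Sigma$.
\item The \emph{charge} is $\frac2m\cdot(\text{weight})+(\text{degree})$. The degree counts cochains, and
places $\Lambda^jV^\vee$ in degree $-j$. The weight comes from the gradings of $V$ and of the first factor
$N$, and from the filtration $I_a$ of the second factor. Charge is a grading of $\fA_N$, and the graded
pieces of $\fA$ are the homogeneous components of $\fA_N$.
\end{itemize}

\para{The linear model.}\label{linear}
Let $X=N$. The differences $x_i$ of homogeneous coordinates on the two factors span a copy of $V^\vee$ in
$M$. The fibre coordinates $t_a$ of the second factor span a complement. Let $\theta_i$ be the generators
of $\Sigma$ corresponding to the $x_i$, and let $\bar\theta_i=\partial/\partial\theta_i$. With $W_0^{(2)}$
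the quadratic Taylor term of $W_0$ along $Y$, put
\[
\lambda=\sum_i x_i\bar\theta_i+\sum_a u_a\theta_a,\qquad
u_a=\tfrac12\big(\partial_aW_0^{(2)}\big)(t+t'),
\]
where $a$ runs over fibre directions. This is a global section of $\cE$, of charge $1$, and its square is
the quadratic part of $\tW$.

Identify $\End\Sigma$ with $\Lambda V^\vee\otimes\Lambda V$ by writing the $\theta$'s to the left of the
$\bar\theta$'s. Then $b:=[\lambda,-]$ is the derivation with $b\theta_i=x_i$ and $b\bar\theta_a=u_a$ which
kills the other generators. In the Morse-Bott case the $x_i,u_a$ form a basis of $M$, so
\begin{equation}\label{koszul}
(\cE,b)\cong\big(S^\bullet M\otimes\Lambda^\bullet M,\ \text{Koszul}\big)\otimes\Lambda^\bullet T_Y.
\end{equation}

Let $\rho:\cO_Z\otimes\Sigma\to\widehat\cO_\Delta$ be the augmentation onto the completed diagonal.
Composition with $\rho$ is a surjection $\cB_N\to\Sigma^\vee\otimes\widehat\cO_\Delta$, whose kernel $\cI$ is a
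right ideal. On $\cE$, it sets the $x_i$ and $\theta_i$ to zero. The complex $(\gr\cI,b)$ is exact: after
filtering by the degree in $\bar\theta$, it becomes a sum of positive strands of the Koszul complex on the
$x_i$. For the same reason, the kernel of $\rho$ on $(t)^j\cE$ is exact for each $j$.

By a \emph{Koszul factorisation} of a subscheme we mean one of the form $\iota_s+\eta\wedge$, with $s$ a
regular section cutting out that subscheme.

\begin{proposition}\label{model}
There is an odd $\delta^N\in C(\cI)\subset\fA_N$, homogeneous of charge $1$, with $\Theta(\delta^N)=0$ and
$\delta^N\equiv\lambda$ modulo order $2$. Its vertex values are Koszul factorisations of the diagonal.
\end{proposition}

\begin{proof}
Lift the $x_i$ to a homogeneous $0$-cochain $s$, with values in the maps from $V^\vee$ to the ideal of the
diagonal. The function $\tW$ lies in that ideal. Solving order by order, we find a homogeneous $0$-cochain
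$\eta$ with linear part $\sum u_a\theta_a$ and $\iota_s\eta=\tW$. Then $\delta=\iota_s+\eta\wedge$ lies in
$C^0(\cI)$, and $\Theta(\delta)=d\delta$ lies in $C^1(\cI)$ and has order at least $3$. The complex
$(C^{\ge1}(\gr\cI),d+b)$ is acyclic. So \S\ref{approx}, applied to the order, corrects $\delta$ by elements of
$C^{\ge1}(\cI)$, which we can take homogeneous of charge $1$.
\end{proof}

\para{Definition.}
A \emph{Thom cochain} is an odd element $\delta\in\fA$ with three properties.
\begin{enumerate}
\item[(T1)] $d\delta+\delta^2=W-W_0'$.
\item[(T2)] Each $\delta_\alpha$ is isomorphic to a Koszul factorisation of the graph of an isomorphism
$\phi_\alpha$, fixing $U_\alpha$, between the completions of $(N,W_0)$ and $(X,W)$ along $U_\alpha$.
\item[(T3)] Modulo $\fm$, the part of $\delta$ of cochain degree $0$ vanishes, and the part of cochain degree
$1$ has charge greater than $1$.
\end{enumerate}

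\begin{proposition}\label{equiv}
A Thom cochain defines an equivalence $\MF(X;W)\simeq\MF(N;W_0)$ of sheaves of categories on $Y$.
\end{proposition}

\begin{proof}
Consider the open sets $U\subset Y$ cut out by affine open subsets of some $X_\alpha$. They form a basis
closed under intersection. Let $\cD(U)$ and $\cD_0(U)$ be the categories of finite projective
factorisations over the completions of $X$ and of $N$ along $U$. By \ref{facts}(a,b), it suffices to
connect these two presheaves by quasi-equivalences.

Let $K(U)$ be the module of cochains of $\cO_Z\otimes\Sigma$ for the induced cover of $U$, with the
operator $d+\delta$. It is a factorisation of $\tW$ over $\cO_Z(U)$. If $U\subset U_\alpha$, evaluation at
$\alpha$ maps it to the factorisation $\delta_\alpha|_U$, and is a split surjection of modules. On the
kernel, the cone homotopy satisfies
\[
[d+\delta,h]=1+[\delta,h].
\]
Modulo $\fm$, (T3) shows that each term of $[\delta,h]$ either raises the cochain degree, or preserves it
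and raises the charge in $\Sigma$. So $[\delta,h]$ is nilpotent modulo $\fm$, and $1+[\delta,h]$ is
invertible. It commutes with $d+\delta$, so the kernel is contractible. Evaluation at $\alpha$ is therefore
a homotopy equivalence.

For $P\in\cD(U)$ and $Q\in\cD_0(U)$, pull both back to $Z$ and set $B(P,Q)=K(U)\otimes\Hom(P,Q)$. The
curvatures cancel, so $B$ is a dg bimodule, and it is compatible with restriction. Evaluation at $\alpha$,
followed by the Koszul augmentation from (T2), is a quasi-isomorphism of bimodules
$B(P,Q)\to\Hom(P,\phi_{\alpha*}Q)$.

Now form the dg category of triples $(P,Q,c)$, where $c\in B(P,Q)$ is an even cocycle which induces a
homotopy equivalence $P\to\phi_{\alpha*}Q$. This condition says that composition with $c$ identifies
$B(P,-)$ with $\Hom(Q,-)$, so it is independent of $\alpha$. The morphisms from $(P,Q,c)$ to $(P_1,Q_1,c_1)$
form the homotopy fibre of
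\[
\Hom(P,P_1)\oplus\Hom(Q,Q_1)\to B(P,Q_1),\qquad(f,g)\mapsto c_1f-gc.
\]
These categories form a presheaf, and its projections to $\cD$ and $\cD_0$ are quasi-equivalences.
\end{proof}

\section{Euler field proof}\label{euler}
In this section the characteristic is zero and the cochains are Thom-Sullivan forms. The vanishing of
$\vep(W)$ amounts to the existence of a \emph{derived Euler field}: an element $E=\sum_{j\ge0}E_j$, with
$E_j\in\Omega^j(F^m\Lambda^{j+1}T_X)$, such that
\begin{equation}\label{E}
(d+\iota_W)E=2W,\qquad E\equiv e\pmod{F^{m+1}}.
\end{equation}
We obtain the Thom class by asking it to be homogeneous with respect to $E$.

\para{Two operators.}
Let $R$ be the derivation of $\fA$ which counts the charge carried by the forms, by $\End\Sigma$ and by the
first factor $N$. Thus $[R,d]=d$, $RW_0'=2W_0'$ and $RW=0$.

Write polyvector fields on $X$ as functions of odd variables $\xi_i$, which stand for the coordinate
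fields $\partial_i$. Let $\fA[\xi]=\Omega(\cB\otimes_{\cO_X}\Lambda^\bullet T_X)$; the element $E$ is
super-central there. Since $\Sigma$ is pulled back from the first factor, the $\partial_i$ act on $\cB$. For
$y\in\fA$, define the operator
\[
\iota_y=\sum_i(\partial_iy)\,\frac{\partial}{\partial\xi_i}\qquad\text{on }\fA[\xi].
\]
It does not depend on the coordinates. For $y=W$, it is our earlier $\iota_W$.

\begin{maintheorem}\label{explicit}
Let $E$ satisfy \eqref{E}. There is a unique odd $\delta\in\fA$, with leading term $\delta^N$ for the
charge, such that
\begin{equation}\label{ode}
\delta=R\delta+\exp(\iota_\delta)E\,\big|_{\xi=0}.
\end{equation}
It is a Thom cochain.
\end{maintheorem}
\noindent
With Proposition~\ref{equiv}, this gives (a)$\,\Rightarrow\,$(b) in Theorem~\ref{crit}. We prove it in three
steps.

\begin{proof}[Solving the equation]
Let $\Pi\in\Omega^j(F^a\Lambda^{j+1}T_X)$, and let $y_0,\dots,y_j\in\fA$ have charges at least $c_0,\dots,c_j$.
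As a polyvector, $\Pi$ shifts weights by at least $a-m(j+1)$. So $\iota_{y_0}\cdots\iota_{y_j}\Pi$ has charge
at least
\begin{equation}\label{estimate}
\textstyle\sum_ic_i+j+\frac2m\big(a-m(j+1)\big)=1+\sum_i(c_i-1)+\frac2m(a-m).
\end{equation}
Thus the part of $E$ in $F^{m+1}$ never contributes to leading terms, while $R+e$ multiplies a leading
term of charge $c$ by $c$.

Let $T(\delta)$ be the right side of \eqref{ode} minus the left. For any lift $\delta$ of $\delta^N$,
$T(\delta)$ has charge greater than $1$. If $y$ has charge at least $c>1$, then \eqref{estimate} gives
\[
T(\delta+y)-T(\delta)\equiv(c-1)\,y\quad\text{modulo charge}>c.
\]
This proves uniqueness. It also gives the recursion: when $T(\delta)$ has charge at least $c$, replace
$\delta$ by $\delta-T(\delta)/(c-1)$. The recursion converges to a solution.
\end{proof}

\begin{proof}[Property (T1)]
Write $\Theta=\Theta(\delta)$ and $D=d+[\delta,-]$. Since
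$D(\partial_i\delta)=\partial_i(d\delta+\delta^2)=\partial_iW+\partial_i\Theta$, we have
$[D,\iota_\delta]=\iota_W+\iota_\Theta$. The operator $\iota_W$ commutes with $\iota_\delta$, and $DE=dE$. By
\eqref{E},
\[
D\big(\exp(\iota_\delta)E|_{\xi=0}\big)=2W+L(\Theta),\qquad
L(\Theta):=\sum_{i,j\ge0}\frac{\iota_\delta^{\,i}\,\iota_\Theta\,\iota_\delta^{\,j}\,E}{(i+j+1)!}\bigg|_{\xi=0}.
\]
Also $D\delta=d\delta+2\delta^2$ and $D(R\delta)=R(d\delta+\delta^2)-d\delta$. Applying $D$ to \eqref{ode}
therefore gives
\[
2(d\delta+\delta^2)=R(d\delta+\delta^2)+2W+L(\Theta).
\]
Substitute $d\delta+\delta^2=\Theta+W-W_0'$. The potentials cancel, leaving $2\Theta=R\Theta+L(\Theta)$.

If $\Theta$ had a non-zero leading term $\Theta_c$, then \eqref{estimate} would give
$2\Theta_c=(R+e)\Theta_c=c\,\Theta_c$. But $c>2$, because $\Theta(\delta^N)=0$. Hence $\Theta=0$.
\end{proof}

\begin{proof}[Properties (T2) and (T3)]
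The vertex value $E_{0,\alpha}$ is a formal vector field along $U_\alpha$, acting on $I_a/I_{a+1}$ by $2a/m$.
Its eigenspaces split the filtration multiplicatively, and so identify the completions of $X$ and $N$ along
$U_\alpha$. This identification takes $E_{0,\alpha}$ to $e$. It takes $W$ to $W_0$, because
$E_{0,\alpha}(W)=2W$. At the vertex $\alpha$, equation \eqref{ode} now says that $\delta_\alpha$ is homogeneous
of charge $1$. So $\delta_\alpha=\delta^N_\alpha$, which proves (T2).

Modulo $\fm$, the leading term $\delta^N$ has no part of cochain degree $0$ or $1$. These parts of $\delta$
therefore have charge greater than $1$. Since $E_0$ vanishes on $Y$, equation \eqref{ode} reduces, in
cochain degree $0$ and modulo $\fm$, to $\delta=R\delta$. That part has charge exactly $1$, so it vanishes.
\end{proof}

\begin{proof}[Proof of the converses in Theorem~\ref{crit}]
The cohomology sheaves of $(\Lambda^\bullet T_X,\iota_W)$ are coherent and supported on $Y$, and similarly for
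$N$. So \ref{facts}(d) gives
\[
HH^*(\MF(X;W))\cong\bH^*(\cK),\qquad HH^*(\MF(N;W_0))\cong\textstyle\bigoplus_a\bH^*(\gr^a\cK).
\]
For large $a$, the complex $\gr^a\cK$ is acyclic, and so is $F^a\cK$ by completeness.

Assume (c). Since $2W_0=\iota_{W_0}e$, we have $[W_0]=0$, and Proposition~\ref{invariant} gives $[W]=0$. The
image of $\vep(W)$ in $\bH^0(\cK)$ is $2[W]$. It thus suffices to show that
\begin{equation}\label{inj}
\bH^0(F^{m+1}\cK)\to\bH^0(\cK)\quad\text{is injective.}
\end{equation}
If $Y$ is projective, all these spaces have finite dimension, and
\[
\dim\bH^*(\cK)\le\dim\bH^*(F^{m+1}\cK)+\dim\bH^*(\cK/F^{m+1}\cK)\le\textstyle\sum_a\dim\bH^*(\gr^a\cK).
\]
By (c), the two ends are equal. The connecting maps in the long exact sequence then vanish, and \eqref{inj}
follows.

Now let $W$ be Morse-Bott, let $Y$ be arbitrary, and assume (b). Restriction to an open set is a
localisation of categories, so it acts on Hochschild cohomology, compatibly with the equivalence. For
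$(N,q)$, projection to $\Lambda^\bullet T_Y$ is a quasi-isomorphism of complexes. Hence every family of
Hochschild classes on the $U_\alpha$ which agree on overlaps comes from a global class. The same is then
true for $(X,W)$. In particular, $\bH^{-1}(\cK)\to H^0(Y;\mathscr H^{-1}\cK)=H^0(Y;T_Y)$ is onto.

The complexes $\gr^0\cK$, $\gr^1\cK$ and $\gr^2\cK$ are quasi-isomorphic to $\cO_Y$, $0$ and $T_Y[1]$. So
$H^0(Y;T_Y)=\bH^{-1}(\cK/F^3\cK)$, and the long exact sequence again gives \eqref{inj}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{det}]
Locally on $Y$, extend the given isomorphism to filtered isomorphisms between the completions of $X$ and
$N$. In these charts, define a second filtration $\bar F$ of $\cK$ by giving $t_i$, $\partial/\partial t_i$
and $\partial/\partial y_j$ the weights $w_i$, $m-w_i$ and $0$. A change of chart alters
$\partial/\partial t_i$ by a field with coefficients in $I_{\ell+1-w_i}$. As $\ell+1\ge m$, the filtration
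$\bar F$ is globally defined. It is preserved by $\iota_W$.

The graded piece $\gr_{\bar F}^a\cK$ is the tensor product of $\Lambda^\bullet T_Y$ with the weight $a$ strand of
the Koszul complex on the $\partial W_0/\partial t_i$. That strand is exact when $a$ exceeds the socle weight
$\sum(m-2w_i)$ of the Jacobian algebra. Let $\cL=F^{m+1}\cK\cap\bar F^{\ell+1}\cK$. Its $\bar F$-graded pieces
are sums of exact strands, tensored with some of the $\Lambda^jT_Y$. So $\cL$ is acyclic.

Take for $\tilde e$ the Euler fields $e_\alpha$ of the charts. Then $2W-e_\alpha(W)$ lies in $I_{\ell+1}$, and
$e_\alpha-e_\beta$ has coefficients in $I_{\ell+1}$. Thus $\vep(W)$ is represented by a cocycle of $\cL$, and
it vanishes.
\end{proof}

\section{The split case in odd characteristic}
We now prove Theorem~\ref{charp}(i), using \v{C}ech cochains. Let $W$ be Morse-Bott, and fix a splitting. It
identifies $\cO_X/I^2$ with $\cO_N/I^2$. It therefore identifies $M$ and $\cE$ with those of \S\ref{linear},
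and $\lambda^2$ with the quadratic part of $\tW$.

Along each $U_\alpha$, extend this identification to the completions, by smoothness. The formal Morse lemma
lets us correct it by terms of order at least $2$ in $t$, so that $W$ corresponds to $q$. We call the
result a \emph{Morse chart}. The following lemma will supply (T2).

\begin{lemma}\label{rigid}
In a Morse chart, let $\gamma\in\fm\cB(U_\alpha)$ be odd, with $\gamma^2=\tW$. If $\gamma-\delta^N_\alpha$ has
order at least $2$, or charge greater than $1$, then $\gamma$ is conjugate to $\delta^N_\alpha$.
\end{lemma}

\begin{proof}
By \eqref{koszul}, $(\cE,b)$ is exact in positive polynomial degree. In the first case, the leading term of
$\gamma-\delta^N_\alpha$ for the order is $b$-closed, hence of the form $bg$, with $g$ even and of positive
order. Conjugating by $1+g$ removes it, and we iterate.

The same exactness shows, order by order, that every $[\delta^N_\alpha,-]$-cocycle in $\fm\cB(U_\alpha)$ is a
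coboundary. In the second case, the leading term for the charge is such a cocycle. It equals
$[\delta^N_\alpha,g]$, with $g$ even and of positive charge. Conjugation by $1+g$ removes it and preserves
$\fm\cB$, so we can iterate again.
\end{proof}

\para{Small codimension.}
Assume that $r<p$, and put $D_N=d+[\delta^N,-]$.

\begin{lemma}\label{null}
Every $D_N$-cocycle in $I^2\fA_N$ is the coboundary of an element of $I\fA_N$.
\end{lemma}

\begin{proof}
Let $P$ be a coherent factorisation of $q-q'$ on $N\times N$. Write $\mathsf H(P)$ for the cohomology of
$\check C(\sHom(\cO_Z\otimes\Sigma,\widehat P))$, with the differential twisted by $\delta^N$ and by the
structure map of $P$. This complex is exact in $P$, so $\mathsf H$ is a functor on the derived category of
\ref{facts}(a). Composition with $\rho$ induces
\[
H^*(I^j\fA_N,D_N)\cong\mathsf H(\Delta_*I^j),
\]
because it is a quasi-isomorphism on the graded complexes for the order (\S\ref{linear}). It is therefore
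enough to see that $\Delta_*I^2\to\Delta_*I$ vanishes in the derived category, and we may check this on
$N\times_YN$.

By \ref{facts}(e), the map becomes the inclusion
\[
\big(S^{\ge2}N^\vee\otimes\Lambda^\bullet N,\ \iota_q\big)\subset
\big(S^{\ge1}N^\vee\otimes\Lambda^\bullet N,\ \iota_q\big).
\]
Identify $N$ with $N^\vee$ using $q$, and decompose into the Koszul strands
$\bigoplus_{i+j=a}S^i\otimes\Lambda^j$. For $a>r$, the target contains the whole strand and is acyclic. For
$1\le a\le r$, the integer $a$ is invertible. The de Rham differential divided by $a$ is then a
null-homotopy of the inclusion, since it lowers $i$ by just one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{charp}(i) for $r<p$]
The splitting identifies $\fA/I^2\fA$ with $\fA_N/I^2\fA_N$, compatibly with $\tW$. Any homogeneous
$y\in\fA_N$ has a lift to $\fA$ which has leading term $y$ for the charge and agrees with $y$ modulo $I^2$.
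To get one, transport each component $y_\sigma$ by the Morse chart of the first index in $\sigma$. We use only
these lifts.

Start with the lift $\delta$ of $\delta^N$, and apply \S\ref{approx} to the charge. We maintain the conditions
\[
\delta\equiv\delta^N\pmod{I\fA},\qquad\Theta(\delta)\in I^2\fA.
\]
The leading term $\Theta_c$ is a cocycle in $I^2\fA_N$. By Lemma~\ref{null}, it equals $D_Ny$ for a homogeneous
$y\in I\fA_N$. Subtracting the lift of $y$ from $\delta$ changes $\Theta$, modulo $I^2$, by
$-D_Ny=-\Theta_c\equiv0$. So both conditions persist.

The limit satisfies (T1). It agrees with $\delta^N$ modulo $\fm$, which gives (T3), and Lemma~\ref{rigid} gives
(T2). Now apply Proposition~\ref{equiv}.
\end{proof}

\para{Small dimension.}
For arbitrary $r$, the first few orders can be solved without introducing constant terms. The next
statement is proved in the Appendix.

\begin{proposition}\label{low}
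There is an odd $\delta\in\check C(\fm\cB)$, congruent to $\lambda$ modulo order $2$, such that $\Theta(\delta)$
has order at least $p$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{charp}(i) for $n<2p-2$]
Let $\varpi:\cE\to\Lambda^\bullet T_Y$ be the augmentation of \eqref{koszul}. Its kernel is exact in every
characteristic. Start from Proposition~\ref{low} and apply \S\ref{approx} to the order. We maintain the
condition that the reduction $\bar\delta$ of $\delta$ modulo $\fm$ lies in $\check C^{\ge p-1}(\ker\varpi)$.

Under this condition, $\bar\delta^2$ has \v{C}ech degree at least $2p-2>n$, so it vanishes. Modulo $\fm$, we
then have $\Theta=d\bar\delta$, which lies in $\check C(\ker\varpi)$. The leading term $\Theta_c$ is therefore a
cocycle in the acyclic complex $\check C(\ker\varpi)$, and it has a primitive there of order $c-1\ge p-1$. The
constant term of that primitive has \v{C}ech degree $c-1$, so the condition persists.

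The limit satisfies (T1). It satisfies (T3) because $p-1\ge2$, and (T2) by Lemma~\ref{rigid}.
\end{proof}

\section{The counterexample}
Let $r\ge p>2$ and $n\ge2p-2$, and put $G=\bZ/p$. By \cite[Proposition~15]{serre}, $G$ acts freely on some
smooth projective complete intersection $\widetilde Y$ of dimension $n$. Let $Y=\widetilde Y/G$. We have
$H^j(\widetilde Y;\cO)=0$ for $0<j<n$, so the Hochschild-Serre spectral sequence shows that
\begin{equation}\label{hs}
H^i(G;k)\to H^i(Y;\cO_Y)\quad\text{is injective for }i\le n.
\end{equation}
Let $G$ act on $\bA^r$ by permuting $t_1,\dots,t_p$ cyclically, and set
\[
N=(\widetilde Y\times\bA^r)/G,\qquad q=\tfrac12\textstyle\sum_{i=1}^rt_i^2,\qquad f=t_1\cdots t_p,\qquad W=q+f.
\]
Choose an invariant open set $A\subset\bA^r$ in which the origin is the only critical point of $W$, and let
$X=(\widetilde Y\times A)/G$. Then $W$ is Morse-Bott with Hessian $q$, and $X$ retracts onto $Y$. By
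Proposition~\ref{invariant}, Theorem~\ref{charp}(ii) follows from the next statement.

\begin{proposition}\label{nonzero}
The class $[W]\in HH^{ev}(\MF(X;W))$ is not zero.
\end{proposition}

We first isolate the class which detects $[W]$. The exact Koszul complex
\begin{equation}\label{strand}
0\to\Lambda^pN^\vee\to N^\vee\otimes\Lambda^{p-1}N^\vee\to\cdots\to S^{p-1}N^\vee\otimes N^\vee\to S^pN^\vee\to0
\end{equation}
has a connecting map $H^0(S^pN^\vee)\to H^{p-1}(\Lambda^pN^\vee)$. We write $\theta_i$ for the exterior
generators.

\begin{lemma}\label{kappa}
The connecting map sends $f$ to $\kappa\cdot\theta_1\cdots\theta_p$, for a class $\kappa\in H^{p-1}(Y;\cO_Y)$
with $\kappa^2\ne0$.
\end{lemma}

\begin{proof}
The complex \eqref{strand} is induced from a complex of $G$-modules. Consider the span of the monomials in
which each of the indices $1,\dots,p$ occurs exactly once, and no other index occurs. This is an exact
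subcomplex $0\to k\to P_{p-1}\to\cdots\to P_1\to k\to0$, whose ends are spanned by $\theta_1\cdots\theta_p$ and
$f$. Each $P_j$ is a free $kG$-module, because $G$ acts freely on the proper non-empty subsets of
$\{1,\dots,p\}$.

Multiplication by the class of this extension therefore maps $H^i(G;k)$ onto $H^{i+p-1}(G;k)$ for all $i\ge0$.
These groups are all non-zero, so the square of the class is non-zero. Its image in $H^{p-1}(Y;\cO_Y)$ is
$\pm\kappa$, and \eqref{hs} applies.
\end{proof}

\noindent
The proof of Proposition~\ref{nonzero} has three steps.

\begin{proof}[Reduction to the fibre product]
By \ref{facts}(c), we must show that $W$ acts non-trivially on $\cO_\Delta$ over $X\times X$. Consider the maps
\[
X\times X\longleftarrow(\widetilde Y\times\widetilde Y\times A\times A)/G\longrightarrow
(\widetilde Y\times A\times A)/G=X\times_YX.
\]
The first is \'etale. The second forgets one copy of $\widetilde Y$, and is projective. Both respect the two
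copies of $W$. The preimage of the diagonal is a disjoint union of components indexed by $G$, one of which
maps isomorphically to the diagonal of $X\times_YX$. So pull-back followed by push-forward takes $\cO_\Delta$
to an object having $\cO_\Delta$ as a summand, and it commutes with multiplication by $W$. It thus suffices to
work on $X\times_YX$.
\end{proof}

\begin{proof}[A test functor]
Let $\cS=\widehat S^\bullet(N^\vee\oplus N^\vee)\otimes\Lambda^\bullet N^\vee$ be the Koszul algebra of the
completed diagonal of $X\times_YX$, with $\partial\theta_i=t_i-t_i'$. Its augmentation ideal $\cS_+$ is exact.
As before, order means polynomial degree plus \v{C}ech degree. We construct an odd element
$\eta=\eta_q+\eta_f+\eta_+$ of $\check C(\cS_+)$ with
\[
(d+\partial)\eta+\eta^2=W-W'.
\]
Take $\eta_q=\frac12\sum(t_i+t_i')\theta_i$. It is a global section, hence super-central, and
$\partial\eta_q=q-q'$. By exactness, solve $(d+\partial)\eta_f=f-f'$ with
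\[
\eta_f=\textstyle\sum_{j=0}^{p-1}\eta_j,\qquad\eta_j\in\check C^j\big(S^{p-1-j}\otimes\Lambda^{j+1}\big).
\]
Setting $t'=0$ shows that $\eta_{p-1}$ represents $\pm\kappa\,\theta_1\cdots\theta_p$. The remaining error
$\eta_f^2$ has order $2p-2$. Successive approximation in the acyclic complex $\check C(\cS_+)$ now gives a
correction $\eta_+$ of order at least $2p-3$.

For a coherent factorisation $P$ of $W'-W$ on $X\times_YX$, give $\check C(\cS\otimes P)$ the differential
$d+\partial+\eta\cdot{}+\delta_P$. Its cohomology is a functor on the derived category, as in
Lemma~\ref{null}, and it commutes with multiplication by $W$. For $P=\cO_\Delta$, the complex is
\[
\fM=\check C\big(\widehat S^\bullet N^\vee\otimes\Lambda^\bullet N^\vee\big),\qquad
\text{with differential }d+\bar\eta,\quad\bar\eta:=\eta|_{t'=t}.
\]
It remains to show that $W$ acts non-trivially on $H^*(\fM)$.
\end{proof}

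\begin{proof}[The computation]
Let $v=\theta_1\cdots\theta_r$, which is a global section because $p$ is odd. Every term of $\bar\eta$ contains
a $\theta$, so $\check C(\cO_Y)\,v$ is a subcomplex of $\fM$ with differential $d$. The leading part of the
differential of $\fM$ is $D_1=d+\bar\eta_q$, where $\bar\eta_q=\sum t_i\theta_i$.

Let $\pi:\fM\to\check C(\cO_Y)$ extract the coefficient of $v$ at $t=0$. Its kernel is $D_1$-acyclic, by
Koszul exactness. It follows that the inclusion of $\check C(\cO_Y)\,v$ gives an isomorphism
$H^*(Y;\cO_Y)\cong H^*(\fM)$. More precisely, if a cocycle has leading term $z$ of order $c$, then its class
is $[\pi(z)]\in H^c(Y;\cO_Y)$ plus classes of higher degree.

We compute the class of $Wv$. First, $qv=D_1\zeta_q$, with $\zeta_q=\frac12\sum t_i\,\partial v/\partial\theta_i$.
Next, $fv=D_1\zeta_f$ for some
\[
\zeta_f=\textstyle\sum_{j=0}^{p-1}\zeta_j,\qquad\zeta_j\in\check C^j\big(S^{p-1-j}\otimes\Lambda^{r-1-j}\big).
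\]
The isomorphisms $\Lambda^{r-j}N^\vee\cong\Lambda^jN^\vee$ given by $q$ and $v$ carry multiplication by
$\bar\eta_q$ to the differential of \eqref{strand}, up to sign. So $\zeta_{p-1}$ represents
$\pm\kappa\,\theta_{p+1}\cdots\theta_r$. Now $Wv$ is cohomologous to
\[
Wv-(d+\bar\eta)(\zeta_q+\zeta_f)=-\bar\eta_f\zeta_q-\bar\eta_f\zeta_f-\bar\eta_+\zeta_q-\bar\eta_+\zeta_f.
\]
We take the four terms in turn.
\begin{itemize}
\item Only $\bar\eta_0=\sum(\partial f/\partial t_i)\theta_i$ contributes to $\bar\eta_f\zeta_q$. This term equals
$\frac p2fv=0$.
\item The term $\bar\eta_f\zeta_f$ has order $2p-2$. Its image under $\pi$ is the coefficient of $v$ in
$\eta_{p-1}\zeta_{p-1}$, which represents $\pm\kappa^2$.
\item The term $\bar\eta_+\zeta_q$ has order at least $2p-2$. It is killed by $\pi$, as $\zeta_q$ vanishes at $t=0$.
\item The term $\bar\eta_+\zeta_f$ has order at least $3p-4>2p-2$.
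\end{itemize}
The component of $[Wv]$ in $H^{2p-2}(Y;\cO_Y)$ is thus $\pm\kappa^2$, which is non-zero by Lemma~\ref{kappa}.
\end{proof}

\section*{Appendix: The Thom class below order $p$}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
We prove Proposition~\ref{low}, working modulo $\fm^p$ throughout. The recursion is easiest to control with
commutative cochains. In characteristic $p$ these are only available in a bounded range, so we solve the
equation in that range and then return to the \v{C}ech complex.

\para{Commutative coefficients.}
Let $J\to Y$ be the affine bundle of $\cO_Y$-linear sections of $\fm/\fm^p\to M$. Let $\cA$ be its relative de
Rham complex, pushed down to $Y$. Locally $\cA=\cO_Y[v,dv]$, for affine fibre coordinates $v$. Write $\cA_w$ for
the subcomplex of total degree at most $w$ in $v$ and $dv$. For $w<p$, the polynomial Poincar\'e lemma shows
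that $\cA_w/\cO_Y$ is an exact complex of vector bundles. From now on, the order also counts form degree.

The tautological section gives an isomorphism of algebras
\[
\cA\otimes S^\bullet M/S^{\ge p}M\cong\cA\otimes\cO_Z/\fm^p.
\]
Locally, this is a substitution in which each $v$ multiplies a term that raises the polynomial degree. So,
both in this map and in its inverse, the terms which raise polynomial degree by $w$ have coefficients in
$\cA_w$. On the left side, the de Rham differential and the potential of the right side therefore become
\[
d+\textstyle\sum_{w\ge1}\omega_w\qquad\text{and}\qquad\lambda^2+\sum_{w\ge1}\tW_w.
\]
Here $\omega_w$ is a derivation of $S^\bullet M$ which raises degree by $w$ and has coefficients in $\cA^1_w$,
and $\tW_w\in\cA^0_w\otimes S^{w+2}M$.

\para{The recursion.}
The \emph{length} of a monomial of $\cE$ is its total degree in $M$, $\theta$ and $\bar\theta$. A super-commutator
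of elements of lengths at most $l$ and $l'$ has length at most $l+l'-2$. This remains true with coefficients in
the commutative algebra $\cA$.

On $S^iM\otimes\Lambda^jM\otimes\Lambda^\bullet T_Y$ in \eqref{koszul}, with $0<i+j<p$, let $h$ be the de Rham
differential divided by $i+j$. It is globally defined, preserves length, lowers polynomial degree by one, and
satisfies $[d+b,h]=1$. Starting from $\delta_0=\lambda$, define, for $1\le w\le p-3$,
\[
\delta_w=-h\varrho_w,\qquad
\varrho_w=\sum_{j=1}^w\omega_j\delta_{w-j}+\frac12\sum_{j=1}^{w-1}[\delta_j,\delta_{w-j}]-\tW_w.
\]
By induction, $\varrho_w$ is homogeneous of order $w+2$ and has coefficients in $\cA_w$. Its polynomial degree
is at least $2$, and its length is at most $w+2<p$. Hence $\delta_w$ is defined, and it has positive polynomial
degree. The Bianchi identity shows that $(d+b)\varrho_w=0$, so $(d+b)\delta_w+\varrho_w=0$. This says that the
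part of $\Theta$ of order $w+2$ vanishes. Put $\delta=\sum_{w=0}^{p-3}\delta_w$.

\para{Return to \v{C}ech cochains.}
Transport $\delta$ by the tautological isomorphism, and view it in the algebra
$\fC=\check C(\cA\otimes\fm\cB/\fm^p\cB)$, with total differential $d$. Call an element \emph{basic} if its
coefficients lie in $\cO_Y\subset\cA$. Let $\fC(c,w)$ be spanned by the elements which, for some $w'\ge w$,
have coefficients in $\cA_{w'}$ and order at least $c+w'$. Both indices add under products, and $d$ raises $c$
by one. The quotient $\fC(c,w)/\fC(c,w+1)$ is the part of order $c+w$ in $\check C(\cA_w\otimes\cE')$, where
$\cE'$ is the subquotient of $\cE$ in polynomial degrees $1,\dots,p-1$. By construction,
\[
\delta\in\fC(1,0),\qquad\Theta(\delta)\in\fC(2,p-2).
\]

Write $\delta=\delta'+a$, where $\delta'$ is basic with leading term $\lambda$, and $a\in\fC(1,w)$. This is
possible for $w=1$. Suppose that $w\le p-3$. Then
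\[
0\equiv\Theta(\delta)\equiv\Theta(\delta')+(d+b)a\pmod{\fC(2,w+1)}.
\]
So the class $\bar a$ of $a$ has a basic coboundary. The complex $\check C((\cA_w/\cO_Y)\otimes\cE')$ is acyclic.
Hence $\bar a=\bar a'+(d+b)\bar g$, with $a'\in\fC(1,w)$ basic and $g\in\fC(0,w)$ even. The element $g$ is
nilpotent, and the gauge transformation
\[
\delta\longmapsto\delta-\big(dg+[\delta,g]\big)(1+g)^{-1}
\]
conjugates $\Theta(\delta)$ by $1+g$, so keeps it in $\fC(2,p-2)$. It also makes $\delta$ congruent to the basic
element $\delta'+a'$ modulo $\fC(1,w+1)$. We have thus raised $w$ by one.

When $w$ reaches $p-2$, we get $\Theta(\delta')\in\fC(2,p-2)$, so $\Theta(\delta')$ has order at least $p$. Any
odd lift of $\delta'$ to $\check C(\fm\cB)$ satisfies Proposition~\ref{low}. \qed

\end{document}
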